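\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\TGr}{TGr}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\inw}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\PGL}{PGL}

\title{Initial degenerations of Grassmannians\\ via three-term relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Corey's theorems that an initial degeneration of
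$\Gr_0(d,n)$ is a closed subscheme of a limit of thin Schubert cells, and
that for $(d,n)=(2,n)$, $(3,6)$, $(3,7)$ the two are equal, smooth and
irreducible. In place of the original computer calculations, we solve the
three-term Pl\"ucker relations one variable at a time. This works in every
characteristic other than $2$ and exhibits each of these degenerations as an
open subset of a torus. The description of the log canonical compactification
of the space of seven points in the plane then also follows by hand.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\kk$, and write $\Gr_0(d,n)$ for the
variety of $d$-planes in $\kk^n$ none of whose Pl\"ucker coordinates is zero.
A weight $w$ on these coordinates gives rise to two objects. The first is the
initial degeneration $\inw_w\Gr_0(d,n)$, which is nonempty exactly when $w$
lies in the tropical Grassmannian $\TGr_0(d,n)$ \cite{SS}. The second is a
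regular subdivision $\Delta_w$ of the hypersimplex, whose cells are in that
case matroid polytopes \cite{Spe}. The two were compared by Corey \cite{Cor},
and our purpose is to give a simpler proof of his results.

Every cell $Q$ of $\Delta_w$ has a thin Schubert cell $\Gr_Q$. Under
coordinate projections these form an inverse system, introduced by Lafforgue
\cite{Laf}. Denote its limit by $\Gr_w$.

\begin{theorem}[{\cite[Theorem~1.1]{Cor}}]\label{thm:A}
Every $w\in\TGr_0(d,n)$ determines a closed immersion
\[
\psi_w:\inw_w\Gr_0(d,n)\hookrightarrow \Gr_w=\varprojlim_{Q\in\Delta_w}\Gr_Q .
\]
\end{theorem}

\noindent Corey's proof examines the quadratic generators of the ideals
involved. Balla, Corey, Makhlin and Schleis \cite{BCMS} saw that only the
grading of these ideals matters, and we use their observation. Our saving at
this point is modest: one identity yields both the inverse system and
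$\psi_w$, and the edges of the hypersimplex show that $\psi_w$ is a closed
immersion.

The difficult part of \cite{Cor}, and the part for which we give a different
proof, is the following.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{Cor}}]\label{thm:B}
Let $d=2$, or let $d=3$ and $n\le 7$. If $(d,n)=(3,7)$, assume
$\operatorname{char}\kk\ne2$. For every $w\in\TGr_0(d,n)$, the map $\psi_w$
is an isomorphism, and some $d(n-d)+1$ of the Pl\"ucker coordinates define an
open immersion
\[
\inw_w\Gr_0(d,n)\hookrightarrow \Gm^{d(n-d)+1}/\Gm .
\]
In particular, every initial degeneration $\inw_w\Gr_0(3,7)$ with
$w\in\TGr_0(3,7)$ is smooth and irreducible.
\end{theorem}

Apart from the open immersion, this is proved in \cite{Cor} in characteristic
$0$, and the extension to odd characteristic is stated there as an
expectation. That proof starts from the computed fan $\TGr_0(3,7)$
\cite{HJJS}. It analyzes the maps between thin Schubert cells case by case,
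computes the dimensions of $2815$ ideals, and treats $877$ subdivisions by a
further computation. (These counts range over all simple $(3,7)$-matroids.)
Corey and Luber \cite{CL} extend the method to prove smoothness for $(3,8)$,
again by computer. A second route is Schock's theory of quasilinear varieties
\cite{Sch}. It reaches the $(3,7)$ case through an argument in
\cite[Chapter~7]{SchT} that he calls ``quite involved.''

We proceed as follows. If a variable occurs in the initial form of a
three-term Pl\"ucker relation, we can solve for it in terms of the other five.
If all variables are obtained in this way from $d(n-d)+1$ of them, then
Theorem~\ref{thm:B} follows by comparing dimensions. For $d=3$ it is enough,
by induction, to find an index $i$ such that the variables involving $i$ cost
only three new parameters. The weight $w$ attaches to each $i$ a tree with
$n-1$ leaves, and any $i$ whose tree is a caterpillar will do. The only other
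tree with at most six leaves is the snowflake. When all seven trees are
snowflakes, either two indices behave like a double point, and then either of
them will do, or the trees describe the Fano plane, which forces $1=-1$.

The proof of Theorem~\ref{thm:B} occupies Sections~\ref{sec:solve}
and~\ref{sec:smooth}. The last two sections are supplements.
Section~\ref{sec:matroids} extends the argument to all thin Schubert cells of
these Grassmannians, recovering \cite[Theorem~6.1]{Cor}.
Section~\ref{sec:lc} removes the computer from Corey's application to a
conjecture of Hacking, Keel and Tevelev \cite[Conjecture~1.6]{KT}, whose
$(3,6)$ case is due to Luxton \cite{Lux}. Let $H\subset\PGL(7)$ be the
diagonal torus.

\begin{theorem}[{\cite[Theorem~1.3]{Cor}}]\label{thm:C}
In characteristic $0$, the normalized Chow quotient of $\Gr(3,7)$ by $H$ is
the log canonical compactification of $X_0(3,7)=\Gr_0(3,7)/H$, and this
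compactification is sch\"on.
\end{theorem}

\subsection*{Conventions}
We put $[n]=\{0,\dots,n-1\}$ and abbreviate $\{a,b,c\}$ to $abc$. Different
letters in a Pl\"ucker relation denote different indices. The symbol
$p_{abc}$ is alternating in its indices, and $w_{abc}$ is symmetric. The
characteristic of $\kk$ is arbitrary unless specified.

\subsection*{Computations}
No step uses a computer, or a result obtained with one.

\subsection*{Attribution}
The closest precedent for our method is the work of Cueto, H\"abich and Werner
\cite[Section~6]{CHW}. For $d=2$ they select Pl\"ucker coordinates adapted to
a tree and compare dimensions to present the initial degenerations as open
subsets of tori. Proposition~\ref{prop:open} and the valuation in
Lemma~\ref{lem:fan} follow their idea. Encoding a rank $3$ weight by $n$ trees
is due to Herrmann, Jensen, Joswig and Sturmfels \cite[Section~4]{HJJS}, whose
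computations also singled out the Fano plane. Our sign computation for that
plane is a form of the classical comparison of the theorems of Ceva and
Menelaus. What we add is Lemma~\ref{lem:removable} and
Proposition~\ref{prop:seven}.

\section{Preliminaries}

\subsection{Thin Schubert cells}
Let $I\subset\kk[p_\lambda \mid \lambda\in\binom{[n]}{d}]$ be the Pl\"ucker
ideal. It is homogeneous for the $\ZZ^n$-grading in which $p_\lambda$ has
degree $e_\lambda=\sum_{i\in\lambda}e_i$. For a nonempty set
$P\subset\binom{[n]}{d}$ and a polynomial $f$, let $f|_P$ be the result of
setting $p_\lambda=0$ for all $\lambda\notin P$. The $\ZZ^n$-homogeneous ideal
$I_P=\{f|_P \mid f\in I\}$ of $\kk[p_\lambda\mid\lambda\in P]$ defines a
closed subscheme
\[
\Gr_P\subset T_P:=\Gm^P/\Gm .
\]
If $P$ is the set of bases of a matroid, this is its \emph{thin Schubert
cell}. For $P=\binom{[n]}{d}$ it is $\Gr_0(d,n)$, and we write $T$ for $T_P$.

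\subsection{Initial degenerations and subdivisions}\label{sec:initial}
For $w\in\RR^P$, the initial form $\inw_wf$ collects the terms of $f$ of least
$w$-weight. The forms $\inw_wf$ with $f\in I_P$ cut out
$\inw_w\Gr_P\subset T_P$, and $\TGr_P$ is the set of $w$ for which this scheme
is nonempty. Equivalently, $\TGr_P$ consists of the coordinatewise valuations
of points of $\Gr_P$ over valued extensions of the trivially valued field
$\kk$, and the extension $\kk(\!(t^{\RR})\!)$ suffices
\cite[Section~3.2]{MS}. A nonempty initial degeneration of an irreducible
variety has the dimension of that variety \cite[Lemma~2.4.12]{MS}.

We identify $\lambda$ with $e_\lambda$, so that $P$ is the vertex set of a
polytope $\conv P$. A nonempty subset $Q\subset P$ is a \emph{cell} of the
regular subdivision $\Delta_{P,w}$ if there is a $v\in\RR^n$ such that
\begin{equation}\label{eq:cell}
w_\lambda+\langle v,e_\lambda\rangle\ge0 \text{ for all }\lambda\in P,
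\quad\text{with equality exactly for }\lambda\in Q .
\end{equation}
(No constant term is needed, since all $e_\lambda$ have coordinate sum $d$.)
The convex hulls of the cells form a polyhedral complex with support
$\conv P$. In particular, each edge of $\conv P$ is a cell. For $w=0$ the
cells are the faces of $\conv P$.

\subsection{Three-term relations and trees}\label{sec:trees}
For $d=3$, the ideal $I$ contains the \emph{three-term relations}
\begin{equation}\label{eq:three}
p_{iab}\,p_{ixy}-p_{iax}\,p_{iby}+p_{iay}\,p_{ibx}.
\end{equation}
For $d=2$, omit the index $i$. Each relation involves six different variables
and is determined by any one of its terms. Given $w$, we call such a term
\emph{initial} if it has the least weight in its relation. The Dressian
$\Dr(d,n)$ is the set of $w$ for which every relation has at least two initial
terms. It contains $\TGr_0(d,n)$. For $w\in\Dr(d,n)$,
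\begin{equation}\label{eq:principle}
\text{a term is initial if it weighs no more than another term of its relation.}
\end{equation}

Let $w\in\Dr(3,n)$ with $n\ge4$, and fix $i$. The four-point theorem for tree
metrics \cite[Section~4.3]{MS}, applied to the numbers $-w_{iab}$, gives a
tree $\tau_i$ with leaf set $[n]\setminus i$ and no vertex of degree $2$, such
that
\begin{equation}\label{eq:tree}
p_{iab}\,p_{ixy}\text{ is initial}\iff
\text{the paths $a$ to $b$ and $x$ to $y$ in $\tau_i$ meet.}
\end{equation}

\section{Limits of thin Schubert cells}\label{sec:limits}

In this section we prove Theorem~\ref{thm:A}, which is the case
$P=\binom{[n]}{d}$ of the next statement.

\begin{theorem}\label{thm:closed}
For any $P$ and $w\in\RR^P$, coordinate projections make the schemes $\Gr_Q$,
$Q\in\Delta_{P,w}$, an inverse system, and they induce a closed immersion
$\psi_{P,w}$ of $\inw_w\Gr_P$ into its limit $\Gr_{P,w}$.
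\end{theorem}

\begin{proof}
Let $Q$ be a cell and let $f\in I_P$ be $\ZZ^n$-homogeneous. Replacing $w$ by
the weight in \eqref{eq:cell} does not change $\inw_wf$. After this
replacement the terms of $f|_Q$ have weight $0$, and the other terms of $f$
have positive weight. Hence
\begin{equation}\label{eq:key}
f|_Q=0\qquad\text{or}\qquad f|_Q=\inw_wf .
\end{equation}
So $T_P\to T_Q$ maps $\inw_w\Gr_P$ into $\Gr_Q$. Applied to a cell $Q$ in
place of $P$, with weight $0$, this gives $\Gr_Q\to\Gr_{Q'}$ for each face
$Q'$ of $Q$. Projections are compatible with one another, so we obtain the
inverse system and a morphism $\psi_{P,w}$ of affine schemes.

The graph of $\conv P$ is connected, so the ratios $p_\lambda/p_\mu$ along its
oriented edges generate the coordinate ring of $T_P$. Each edge is a cell, so
on $\inw_w\Gr_P$ each of these ratios is pulled back from $\Gr_{P,w}$. Thus
$\psi_{P,w}$ is surjective on coordinate rings.
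\end{proof}

To show that $\psi_w$ is an isomorphism we will need some equations of its
target.

\begin{lemma}\label{lem:limit}
There are closed immersions $\inw_w\Gr_P\subset\Gr_{P,w}\subset T_P$, the
first being $\psi_{P,w}$, whose composite is the usual inclusion. If $R$ is a
three-term relation with $R|_P\neq0$, then $\inw_w(R|_P)$ vanishes on
$\Gr_{P,w}$.
\end{lemma}

\begin{proof}
The coordinate ring $A$ of $\Gr_{P,w}$ is generated by the images of the
coordinate rings of the $\Gr_Q$. It is therefore generated by the images
$c_{\lambda\mu}$ of the ratios $p_\lambda/p_\mu$ along the oriented edges of
$\Delta_{P,w}$. The product of the $c_{\lambda\mu}$ around any $2$-cell is
$1$, and $\conv P$ is simply connected. So $c_{\lambda\mu}=q_\lambda/q_\mu$
for some units $q_\lambda\in A$. These units define a closed immersion
$\Gr_{P,w}\to T_P$. Comparing ratios along edges shows that it is compatible
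with $\psi_{P,w}$ and with the maps to each $T_Q$.

The six variables of $R$ index the vertices of an octahedral face of the
hypersimplex, and its terms correspond to the pairs of opposite vertices. As
$R|_P\ne0$, the center of this octahedron lies in $\conv P$, hence in
$\conv Q$ for some cell $Q$. A convex combination of the $e_\lambda$ that
equals the center uses only vertices of the octahedron, and gives opposite
vertices equal coefficients. Hence $Q$ contains an opposite pair, that is,
$R|_Q\neq0$. By \eqref{eq:key}, $\inw_w(R|_P)=R|_Q\in I_Q$.
\end{proof}

\section{Solving the three-term relations}\label{sec:solve}

In this section we reduce Theorem~\ref{thm:B} to a combinatorial question.
Throughout, $d\in\{2,3\}$ and $w\in\Dr(d,n)$.

\begin{definition}\label{def:solve}
A variable $p_\lambda$ can be \emph{solved} from a set $S$ of variables if it
occurs in an initial term $p_\lambda p_\mu$ of a three-term relation whose
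other five variables lie in $S$. It is \emph{obtained} from $S$ if it is
reached by repeatedly adjoining solved variables to $S$. The set $S$ is
\emph{spanning} if all variables are obtained from it. An index $i\in[n]$ is
\emph{removable} if the variables not involving $i$, together with $d$
further variables, form a spanning set.
\end{definition}

\begin{proposition}\label{prop:open}
Suppose $w\in\TGr_0(d,n)$ has a spanning set $S$ of size $d(n-d)+1$. Then
$\psi_w$ is an isomorphism, and $\inw_w\Gr_0(d,n)\to T_S$ is an open
immersion.
\end{proposition}

\begin{proof}
Let $U\subset T$ be cut out by the initial forms of the relations used to
solve the variables outside $S$, one for each such variable. After division by
$p_\mu$, the equation for $p_\lambda$ reads $p_\lambda=g_\lambda$, where
$g_\lambda$ is a Laurent polynomial in earlier variables. Adjoining an
invertible variable $p_\lambda$ subject to this equation is the same as
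inverting $g_\lambda$. Thus $U\to T_S$ is an open immersion. By
Lemma~\ref{lem:limit} we have closed immersions
\[
\inw_w\Gr_0(d,n)\subset\Gr_w\subset U .
\]
The first scheme has dimension $d(n-d)$, and the last is integral of that
dimension. So all three are equal.
\end{proof}

We build spanning sets by removing one index at a time. Assume $n>d$.

\begin{lemma}\label{lem:line}
Let $d=3$. Given $i,a,b$, there is a $c$ such that every $p_{iax}$ is obtained
from $p_{iab}$, $p_{iac}$ and the variables not involving $i$. For $d=2$,
every index is removable.
\end{lemma}

\begin{proof}
Choose $c\notin\{i,a,b\}$ maximizing $w_{iac}-w_{abc}$. For every
$x\notin\{i,a,b,c\}$,
\[
w_{iax}+w_{abc}\le w_{iac}+w_{abx}.
\]
By \eqref{eq:principle}, the first term of
$p_{aix}p_{abc}-p_{aib}p_{axc}+p_{aic}p_{axb}$ is initial, so this relation
solves $p_{iax}$. For $d=2$, erase the index $a$ throughout.
\end{proof}

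\begin{lemma}\label{lem:removable}
Let $d=3$. Each of the following conditions implies that $i$ is removable.
\begin{enumerate}
\item[\textup{(a)}] There are $a,b$ such that $p_{iab}\,p_{ixy}$ is initial
for all $x,y$.
\item[\textup{(b)}] There is a $j$ such that $p_{ixz}\,p_{jxy}$ is initial for
all $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the variables not involving $i$ as given.

(a) Apply Lemma~\ref{lem:line} to $(i,a,b)$ and to $(i,b,a)$. From three
variables $p_{iab}$, $p_{iac}$, $p_{ibc'}$ we obtain all $p_{iax}$ and all
$p_{ibx}$. Then \eqref{eq:three} solves each remaining $p_{ixy}$.

(b) By Lemma~\ref{lem:line}, two variables yield all $p_{ijx}$. Once $p_{ixy}$
is known, the relation $p_{xij}p_{xyz}-p_{xiy}p_{xjz}+p_{xiz}p_{xjy}$ solves
$p_{ixz}$. Any two pairs in $[n]\setminus ij$ are linked by changing one
element at a time, so a single $p_{ixy}$ yields all the rest.
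\end{proof}

\begin{example}
Let $n=7$, and let $w$ be $1$ on $013$, $024$, $056$, $125$, $146$, $236$ and
$0$ elsewhere. This weight is studied in \cite[Section~6]{Cor}. Condition (a)
holds for $(i,a,b)=(3,0,2)$, because every term $p_{302}p_{3xy}$ has weight
$0$. The proof selects $c=1$ and $c'=6$. So the fifteen variables involving
$3$ are obtained from $p_{023}$, $p_{013}$, $p_{236}$ and the variables not
involving $3$.
\end{example}

\section{Smoothness and irreducibility}\label{sec:smooth}

It remains to show that Lemma~\ref{lem:removable} always applies.

\begin{proposition}\label{prop:seven}
Let $w\in\Dr(3,n)$ with $4\le n\le7$. If $n=7$, assume that
$w\in\TGr_0(3,7)$ and $\operatorname{char}\kk\ne2$. Then some index satisfies
\textup{(a)} or \textup{(b)}.
\end{proposition}

\begin{proof}
Suppose that no index satisfies either condition.

\smallskip\noindent\emph{Step 1: every $\tau_i$ is a snowflake.}
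If the internal vertices of $\tau_i$ form a path, possibly a single vertex,
then they all lie on the path between two leaves $a$ and $b$, and (a) holds by
\eqref{eq:tree}. So the subtree of internal vertices has at least three ends.
Each end is adjacent to at least two leaves of $\tau_i$. It follows that $n=7$
and that $\tau_i$ is a \emph{snowflake}: a central vertex with three
neighbors, each of which carries a pair of leaves. These three pairs, the
\emph{cherries} of $\tau_i$, partition $[7]\setminus i$. Now \eqref{eq:tree}
reads
\begin{equation}\label{eq:snow}
p_{iab}\,p_{ixy}\text{ is initial}\iff
\text{neither $ab$ nor $xy$ is a cherry of $\tau_i$.}
\end{equation}

\smallskip\noindent\emph{Step 2: if $ab$ is a cherry of $\tau_i$, then $ib$ is
a cherry of $\tau_a$.}
Suppose $ib$ is not a cherry of $\tau_a$. If $ab$ were a cherry of $\tau_x$
for all $x\ne a,b$, then no term $p_{xab}p_{xyz}$ would be initial. The other
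two terms of its relation would be, and (b) would hold for the pair $a,b$. So
there is an $x\notin\{i,a,b\}$ such that $ab$ is not a cherry of $\tau_x$.

Among the three remaining indices $y$, at most one makes $xy$ a cherry of
$\tau_a$, and at most one makes $iy$ a cherry of $\tau_x$. Choose a $y$ that
does neither. By \eqref{eq:snow}, the terms $p_{aib}p_{axy}$ and
$p_{xab}p_{xiy}$ are initial, so
\[
w_{iab}+w_{axy}\le w_{iay}+w_{abx}
\qquad\text{and}\qquad
w_{abx}+w_{ixy}\le w_{axy}+w_{ibx}.
\]
The sum of these is $w_{iab}+w_{ixy}\le w_{iay}+w_{ibx}$. By
\eqref{eq:principle} the term $p_{iab}p_{ixy}$ is initial, contradicting
\eqref{eq:snow}.

\smallskip\noindent\emph{Step 3: the Fano plane.}
Call $iab$ a \emph{line} if $ab$ is a cherry of $\tau_i$. By Step~2 this
condition is symmetric in $i,a,b$, so any two of the seven indices lie on
exactly one line. The lines therefore form a Fano plane, and after relabeling
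they are
\[
014,\quad 025,\quad 036,\quad 234,\quad 135,\quad 126,\quad 456 .
\]
Take a $\kk$-point $p$ of $\inw_w\Gr_0(3,7)$. For $x,y\notin\{1,2\}$ put
$r_{xy}=r_{yx}=p_{xy1}/p_{xy2}$. If $xyz$ or $x12$ is a line, then by
\eqref{eq:snow} the initial form of
\[
p_{xyz}\,p_{x12}-p_{xy1}\,p_{xz2}+p_{xy2}\,p_{xz1}
\]
consists of the last two terms, so $r_{xy}=r_{xz}$. The line $456$ gives
$r_{45}=r_{56}=r_{46}$, the line $126$ gives $r_{46}=r_{36}$, and the line
$036$ gives $r_{36}=r_{03}$. Thus $p_{xy1}/p_{xy2}=p_{031}/p_{032}$ for every
pair $xy\subset456$. The permutation $(123)(456)$ preserves the set of lines,
so the same argument gives all three of the equations
\[
\frac{p_{451}}{p_{452}}=\frac{p_{031}}{p_{032}},\qquad
\frac{p_{452}}{p_{453}}=\frac{p_{012}}{p_{013}},\qquad
\frac{p_{453}}{p_{451}}=\frac{p_{023}}{p_{021}} .
\]
The left sides have product $1$. Since $p$ is alternating, the right sides
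have product $(-1)^3$. This contradicts $\operatorname{char}\kk\neq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:line} and~\ref{lem:removable} and
Proposition~\ref{prop:seven}, there is a removable index $i$ whenever $n>d$.
The restriction of $w$ to $[n]\setminus i$ again lies in a Dressian, so we may
continue until $d$ indices, and one variable, are left. This variable and the
$d$ variables chosen at each of the $n-d$ steps form a spanning set of size
$d(n-d)+1$. Now apply Proposition~\ref{prop:open}.
\end{proof}

\section{Other thin Schubert cells}\label{sec:matroids}

The argument extends to nonuniform matroids once infinite weights are allowed.
We identify a matroid with its set of bases.

\begin{theorem}
Let $d$, $n$ and $\kk$ be as in Theorem~\ref{thm:B}, let $M$ be a matroid of
rank $d$ on $[n]$, and let $w\in\TGr_M$. Then $\psi_{M,w}$ is an isomorphism,
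and $\inw_w\Gr_M$ is isomorphic to an open subscheme of a torus.
\end{theorem}

\begin{proof}
Deleting loops changes none of these schemes, so assume there are none. Put
$w_\lambda=\infty$ for each nonbasis $\lambda$. Then $w$ is the vector of
valuations of the maximal minors of a matrix $X$ over $\kk(\!(t^\RR)\!)$. We
still call a term initial if its weight, now possibly $\infty$, is least in
its relation, and \eqref{eq:principle} remains true. In
Definition~\ref{def:solve} we now require $\mu$ to be a basis.

Suppose $S$ is a spanning set of size $d(n-d)+1$, and that $s$ of its
variables are indexed by nonbases. Use only the steps that solve a basis
variable. As in Proposition~\ref{prop:open}, we get closed immersions
$\inw_w\Gr_M\subset\Gr_{M,w}\subset U$, with $U$ open in a torus of dimension
$d(n-d)-s$. In a step that solves a nonbasis variable, all three terms have
infinite weight, so each of the other two terms contains an earlier nonbasis
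variable. Hence the $s$ nonbasis variables in $S$ already cut out $\Gr_M$ in
the open subset of $\Gr(d,n)$ where all basis variables are invertible. Every
component of $\Gr_M$ therefore has dimension at least $d(n-d)-s$. So
$\dim\inw_w\Gr_M\ge\dim U$, and the three schemes are equal.

To construct $S$, it suffices as before to find, for $n>d$, a removable index
$i$ that is not a coloop. If $i$ is not a coloop, then Lemma~\ref{lem:line}
holds for every independent pair $ab$: maximize only over those $c\ne i$ for
which $abc$ is a basis. Erasing $a$ settles $d=2$. For $d=3$, it follows that
Lemma~\ref{lem:removable}(a) holds provided $iab$ is a basis.

Lemma~\ref{lem:removable}(b) also holds when $i$ is not a coloop. Choose a
basis $jab$ avoiding $i$. Two variables yield all $p_{ijx}$, and we take
$p_{iab}$ as the third. We may pass from $p_{ixy}$ to $p_{ixz}$ whenever $jxy$
is a basis. This gives all $p_{iaz}$ and $p_{ibz}$. It then gives all
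$p_{ixz}$ with $x$ not parallel to $j$, because $jxa$ or $jxb$ is a basis. If
$x$ and $z$ are both parallel to $j$, then $xab$ is a basis, and the relation
containing $p_{xiz}p_{xab}$ solves $p_{ixz}$, as all its terms have infinite
weight.

We now find $i$ for $d=3$. If $M$ has parallel elements $i,j$, then
$w_{xij}=\infty$ for all $x$, and (b) holds by \eqref{eq:principle}. If $M$ is
simple and has a coloop $b$, take any other two indices $i,a$. Then $iab$ is a
basis, $i$ is not a coloop, and (a) holds because all terms of
\eqref{eq:three} have infinite weight. Finally, let $M$ be simple and without
coloops. Perturbing $X$ generically in higher and higher order gives a
sequence in $\TGr_0(3,n)$ converging to $w$. For fixed indices, (a) and (b)
are systems of weak inequalities. So by Proposition~\ref{prop:seven}, after
passing to a subsequence, one of them holds for $w$. In case (a), the triple
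$iab$ is a basis. Otherwise there would be two elements $x,y$ off the line
through $i,a,b$, and $w_{iax}+w_{iby}<\infty=w_{iab}+w_{ixy}$.
\end{proof}

\section{The log canonical compactification}\label{sec:lc}

We finish with Theorem~\ref{thm:C}, so let $\operatorname{char}\kk=0$. The
deduction is the one in \cite[Section~7]{Cor}, which goes back to
\cite{HKT,Lux}. The next lemma replaces its two computational inputs. We use
the fact that the relatively open cone of the secondary fan of the
hypersimplex containing a given $w\in\Dr(3,n)$ consists of the weights with
the same initial terms as $w$ \cite[Proposition~3.1, Theorem~4.4]{HJJS}.

\begin{lemma}\label{lem:fan}
Let $w\in\TGr_0(3,7)$ lie in the relative interior of the secondary cone
$\sigma$.
\begin{enumerate}
\item[\textup{(1)}] The cone $\sigma$ is contained in $\TGr_0(3,7)$.
\item[\textup{(2)}] If the one-parameter subgroup of $T$ given by an integer
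weight $u$ preserves $\inw_w\Gr_0(3,7)$, then $u$ lies in the linear span of
$\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\TGr_0(3,7)$ is closed, it suffices to consider a weight $w'$ with the
same initial terms as $w$. Let $S$ be a spanning set of size $13$. Solving the
initial forms expresses each $p_\lambda$ as a rational function $g_\lambda$ of
$S$, and $g_\lambda\ne0$ because $\inw_w\Gr_0(3,7)$ is nonempty. Solving the
full relations in the same order expresses $p_\lambda$, on the affine cone
over $\Gr_0(3,7)$, as a rational function $f_\lambda$ of $S$. This cone has
dimension $13$, so its function field is the purely transcendental extension
$\kk(S)$.

Give $\kk(S)$ the monomial valuation defined by $w'$. We claim that
$f_\lambda$ has valuation $w'_\lambda$ and lowest-weight part $g_\lambda$.
This is clear for the variables in $S$. Any other $f_\lambda$ is a signed sum
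of two Laurent monomials in earlier ones. By induction both have valuation at
least $w'_\lambda$, and the lowest-weight parts of those with valuation
exactly $w'_\lambda$ add up to $g_\lambda\neq0$. This proves the claim. So
$w'$ is the valuation of the point $(f_\lambda)$ of $\Gr_0(3,7)$.

(2) The ideal of $\inw_w\Gr_0(3,7)$ is $u$-homogeneous and contains no
monomial. The initial form of a three-term relation lies in this ideal and has
at most three terms, so it is itself $u$-homogeneous. Hence $w+\epsilon u$ has
the same initial terms as $w$ for small $\epsilon$, and lies in $\sigma$.
\end{proof}

We quote the following general results. In (ii) and (iii), $Y$ is an
irreducible closed subvariety of a torus.
\begin{enumerate}
\item[(i)] The Chow quotient of $\Gr(3,7)$ by $H$ has the same normalization
as the closure of $X_0(3,7)\subset T/H$ in the toric variety of the secondary
fan, taken modulo its lineality space \cite{Kap,KSZ}.
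\item[(ii)] The variety $Y$ is sch\"on if its initial degenerations are smooth
\cite{HK}. In that case every fan supported on its tropicalization gives a
sch\"on compactification $\overline Y$ \cite[Theorem~1.5]{LQ}. This is normal,
and toroidal with respect to its boundary $B$ \cite[Theorem~1.4]{Tev}. Its
intersections $Y_\sigma$ with the torus orbits $O_\sigma$ are sch\"on. For $w$
in the relative interior of $\sigma$, the scheme $\inw_wY$ is the preimage of
$Y_\sigma$ under the projection of the torus to $O_\sigma$
\cite[Lemma~3.6]{HK}.
\item[(iii)] If moreover each $Y_\sigma$ is irreducible and is preserved by no
nontrivial subtorus of $O_\sigma$, then $K_{\overline Y}+B$ is ample
\cite[Theorems~3.1 and~9.1]{HKT}. Hence $\overline Y$ is the log canonical
compactification.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $Y=X_0(3,7)$. A splitting $T\cong T/H\times H$ identifies $\Gr_0(3,7)$
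with $Y\times H$, and likewise for initial degenerations. By
Theorem~\ref{thm:B}, the nonempty initial degenerations of $Y$ are smooth and
irreducible. By Lemma~\ref{lem:fan}(1), the tropicalization of $Y$ supports a
subfan of the fan in (i). By (ii), the closure in (i) is then a normal sch\"on
compactification with irreducible strata. In particular, it is the normalized
Chow quotient.

Suppose a nontrivial subtorus of $O_\sigma$ preserves $Y_\sigma$, and let $w$
lie in the relative interior of $\sigma$. The preimage of this subtorus in $T$
preserves $\inw_w\Gr_0(3,7)$ and has a one-parameter subgroup outside the span
of $\sigma$. This contradicts Lemma~\ref{lem:fan}(2), so (iii) applies.
\end{proof}

\end{document}
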